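\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\MM}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\BB}{\mathcal B}
\newcommand{\Lie}{\mathcal L}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator*{\res}{res}

\begin{document}

\title[Semisimple polynomial solutions of WDVV]{The classification of semisimple polynomial solutions of the WDVV equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
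We find all generically semisimple polynomial solutions of the WDVV equations with a constant identity field, without any homogeneity assumption. In dimension at least three the indecomposable solutions are the prepotentials of Coxeter orbit spaces, four series given by logarithmic superpotentials, two solutions related to $F_4$, and two-parameter deformations of the prepotentials of $H_3$ and $H_4$.

We also show that if a solution has an Euler field, then its degrees are positive. Hence Dubrovin's conjecture, proved by Hertling for positive degrees, holds for arbitrary degrees.
\end{abstract}

\maketitle

\section{Introduction}

The orbit space $\MM_W$ of an irreducible finite Coxeter group $W$ carries the flat Saito metric \cite{SYS}. Dubrovin showed that this metric is part of a Frobenius structure whose prepotential $F_W$ is a polynomial solution of the Witten--Dijkgraaf--Verlinde--Verlinde (WDVV) equations \cite{D}. He conjectured a converse, which Hertling proved \cite{H} using work of Givental \cite{G}: a semisimple polynomial solution that is quasi-homogeneous \emph{with positive degrees} is a direct sum of Coxeter prepotentials. This characterisation is the starting point of the study of the Saito metric on discriminant strata by Antoniou, Feigin and Strachan \cite{AFS}, who point out that it needs an extra assumption.

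Some assumption is necessary, since Ferguson and Strachan found a series of semisimple polynomial solutions with no Euler field \cite{FS}. In this paper we drop both positivity and quasi-homogeneity and determine all solutions. Let us first fix the setting.

Let $M=\CC^n$ have coordinates $t^1,\dots,t^n$, let $T$ be the space of constant vector fields, and let $\eta$ be a non-degenerate symmetric form on $T$.

\begin{definition}
A polynomial $F$ on $M$ is a \emph{solution} if the multiplication defined by
\[
\eta(X\circ Y,Z)=XYZ(F),\qquad X,Y,Z\in T,
\]
is associative and has an identity $e\in T$. It is \emph{semisimple} if the algebra at a generic point is semisimple. It is \emph{indecomposable} if it is not a sum of solutions on two non-zero orthogonal complementary subspaces.
\end{definition}

We consider solutions up to \emph{equivalence}, which is generated by affine changes of coordinates, rescalings of $F$ and of $\eta$, and addition of quadratic terms to $F$. For $n\le2$ associativity is automatic, so the problem concerns $n\ge3$.

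The answer involves four infinite series. For a superpotential $\lambda(p)$ depending on a point of $M$, and a function $\varphi(p)$, put
\begin{equation}\label{residues}
\eta(X,Y)=\sum\res_{\lambda'=0}\frac{X\lambda\,Y\lambda}{\lambda'}\varphi\,dp,\qquad
\eta(X\circ Y,Z)=\sum\res_{\lambda'=0}\frac{X\lambda\,Y\lambda\,Z\lambda}{\lambda'}\varphi\,dp .
\end{equation}
For a constant $\kappa\ne0$ we take
\begin{align}
S_n^j:\quad&\lambda=p^n+a_{n-1}p^{n-1}+\dots+a_0+\kappa\log p,&&\varphi=p^{-j}\quad(j=0,1,2),\label{Sj}\\
S_n^3:\quad&\lambda=p^{n-1}+a_{n-2}p^{n-2}+\dots+a_0+\kappa\log(1-z^2/p),&&\varphi=p^{-1}.\label{S3}
\end{align}
The coordinates on $M$ are the $a_i$, together with $z$ in the last case. The series $S^0_n$ is the one found in \cite{FS}.

We also need the two-dimensional solutions
\[
R_q:\ F=\tfrac12\tau^2y+f(y),\quad f'''=q(y);\qquad\qquad
R':\ F=\tfrac16\tau^3+\tfrac12\tau y^2+\tfrac1{24}y^4,
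\]
with $e=\partial_\tau$, and their tensor products with $A_2=R_y$ in the sense of \cite{KM,K}. The last family is given explicitly.

\begin{example}\label{exH3}
For $a,b\in\CC$ let $H_3(a,b)$ be the function $F=\frac12\tau^2y+\frac12\tau x^2+f(x,y)$, where
\[
f=\frac{x^3y^2}{6}+\frac{x^2y^5}{20}+\frac{y^{11}}{3960}
+a\Big(\frac{x^2y}{2}+\frac{xy^4}{6}-\frac{y^7}{210}\Big)
+b\Big(\frac{xy^2}{2}-\frac{y^5}{60}\Big)+\frac{a^2y^3}{6}.
\]
At $a=b=0$ this is $F_{H_3}$. We have
\begin{gather*}
f_{xxx}=y^2,\qquad f_{xxy}=2xy+\tfrac12y^4+a,\qquad f_{xyy}=x^2+2xy^3+2ay^2+b,\\
f_{yyy}=3x^2y^2+4axy+\tfrac14y^8-ay^4-by^2+a^2 .
\end{gather*}
So the associativity equation $f_{xxy}^2=f_{yyy}+f_{xxx}f_{xyy}$ holds for all $a,b$.
\end{example}

Our main result says that there are no other solutions.

\begin{theorem}\label{main}
Up to equivalence, the indecomposable semisimple polynomial solutions of dimension $n\ge3$ are the following:
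\begin{enumerate}[\rm(1)]
\item the prepotentials $F_W$ of the irreducible finite Coxeter groups of rank $n$;
\item $S_n^0$, $S_n^1$, $S_n^2$, $S_n^3$ with $\kappa=1$;
\item $H_3(a,b)$ with $(a,b)\ne(0,0)$, for $n=3$;
\item $A_2\otimes R_{y^2+1}$, $A_2\otimes R'$, and $A_2\otimes R_{y^3+ay+b}$ with $(a,b)\ne(0,0)$, for $n=4$.
\end{enumerate}
\end{theorem}

In particular, the list is finite for each $n\ge5$. Its continuous families deform the prepotentials of the two non-crystallographic groups $H_3$ and $H_4$. The first step of the proof settles the quasi-homogeneous case.

\begin{theorem}\label{euler}
Suppose that a semisimple polynomial solution admits an affine vector field $E$ with $\Lie_E(\circ)=\circ$ and $\Lie_E\eta\in\CC\eta$. Then $E=\sum w_\alpha t^\alpha\partial_\alpha$ in suitable affine coordinates, all $w_\alpha$ are positive, and the solution is a direct sum of Coxeter prepotentials.
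\end{theorem}

The main difficulty in Theorem \ref{main} is that no grading is given, and the highest part of a solution with respect to a grading is usually not semisimple. We prove that one can always choose positive degrees for which the highest part of the multiplication is semisimple. The metric may degenerate in this limit, so we work with a class of multiplications that is closed under limits.

We use the results of \cite{H} throughout. The rescaling argument in Proposition \ref{finite} is in the spirit of Zalcman's lemma \cite{Z}, and the enlargement of polydiscs in Theorem \ref{leading} resembles Langton's method \cite{L}. The deformation theory of Section \ref{secdef} is an elementary case of that of Lagrangian singularities \cite{G,SvS}. The limits in Proposition \ref{pairs}(a) correspond to the polynomial solutions of the open WDVV equations of Basalaev and Buryak \cite{BB}.

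The paper is organised as follows. In Section \ref{secdeg} we prove Theorem \ref{euler} and construct the leading term of a solution. In Section \ref{secblocks} we show that it is built from Coxeter groups. In Section \ref{secdef} we explain how a solution is recovered from its leading term. Sections \ref{secclass} and \ref{secexc} deal with the classical series and the exceptional groups. In Section \ref{secrem} we exclude the remaining leading terms and complete the proof.

\section{Degrees of flat coordinates}\label{secdeg}

By a \emph{polynomial multiplication} we mean a polynomial family $C=C(t)$, $t\in M$, of commutative associative products on $T$ with a common identity $e$, such that $(\nabla_XC)(Y,Z)$ is symmetric. Here $\nabla$ is the standard flat connection. We write $C_X$ for multiplication by $X$ and put $\Delta=\det(\tr C_{\partial_\alpha}C_{\partial_\beta})$. We call $C$ semisimple if $\Delta\not\equiv0$. The hypersurface $\Delta=0$ is the \emph{caustic}.

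Outside the caustic there are local idempotents $e_1,\dots,e_n$. Differentiating $e_i\circ e_j=\delta_{ij}e_i$ expresses $\nabla e_i$ linearly through $\nabla C$, and the symmetry of $\nabla C$ gives
\begin{equation}\label{aij}
\nabla_{e_j}e_i=\nabla_{e_i}e_j=a_{ij}e_i+a_{ji}e_j\qquad(i\ne j)
\end{equation}
for some functions $a_{ij}$. So $e_i=\partial/\partial u_i$ for local \emph{canonical coordinates} $u_i$, and $M$ is an F-manifold in the sense of \cite{H}. We have
\begin{equation}\label{volume}
\Delta\,(dt^1\wedge\dots\wedge dt^n)^2=(du_1\wedge\dots\wedge du_n)^2.
\end{equation}

\begin{definition}
A semisimple polynomial multiplication is \emph{admissible} if $T$ has a flag of subspaces which are ideals at every point, and each successive quotient has a constant non-degenerate symmetric form for which all $C_X(t)$ are self-adjoint.
\end{definition}

The multiplication of a semisimple solution is admissible. Fix a bound $N$ for the degree of $C$ in $t$. The group $G=\operatorname{Aff}(M)\times\CC^*$ acts on multiplications of degree at most $N$, the second factor by rescaling $C$.

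\begin{lemma}\label{closed}
If $C$ is admissible, then so is every semisimple element of $\overline{G\cdot C}$.
\end{lemma}

\begin{proof}
Such an element is the value at $\epsilon=0$ of a multiplication over $\CC[[\epsilon]]$ which is admissible over $\CC((\epsilon))$. The identity has a limit, because it depends regularly on the product at a semisimple point. Intersect the flag with $T[[\epsilon]]$. Each quotient is an orthogonal sum of lattices $K_j$ on which the form is $\epsilon^j$ times a unimodular form. For a self-adjoint operator preserving $\bigoplus K_j$, the component $K_j\to K_i$ with $j>i$ is divisible by $\epsilon^{j-i}$. Hence the reductions of $\bigoplus_{j\ge i}K_j$ refine the flag as required.
\end{proof}

\begin{lemma}\label{liouville}
An admissible multiplication with empty caustic is constant.
\end{lemma}

\begin{proof}
Since $M$ is simply connected, the $e_i$ are polynomial vector fields. Each has non-zero image in one quotient of the flag. Let $\eta_i$ be the square of that image. It is a polynomial without zeros, hence constant. By \eqref{aij} we have $e_j(\eta_i)=2a_{ij}\eta_i$, so all $a_{ij}$ vanish. Together with $\nabla e=0$ this gives $\nabla e_i=0$.
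\end{proof}

Call an affine vector field $Y$ a \emph{symmetry} if $\Lie_YC=0$. Then $Y=\sum Y_ie_i$ with constant $Y_i$. So $C_Y$ has constant characteristic polynomial, and a non-zero symmetry has no zeros.

Call an affine field $E$ an \emph{Euler field} if $\Lie_EC=C$. Then we normalise the $u_i$ by $E=\sum u_ie_i$, and $[Y,E]=Y$ for every symmetry $Y$. The stabiliser of $C$ in $G$ is algebraic, so the nilpotent part of $E$ is a symmetry. It commutes with $E$ and is therefore zero. Thus
\begin{equation}\label{E}
E=\sum w_\alpha t^\alpha\partial_\alpha
\end{equation}
in suitable affine coordinates, with $w_\alpha\in\CC$. The \emph{Lyashko--Looijenga map} $\Lambda\colon M\to\CC^n$ sends a point to the characteristic polynomial of $C_E$, whose roots are the $u_i$.

\begin{proposition}\label{finite}
If an admissible multiplication has an Euler field, then $\Lambda$ is finite. The numbers $w_\alpha$ are rational and satisfy $1/(N+1)\le w_\alpha\le1$.
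\end{proposition}

\begin{proof}
The $t^\alpha$ are algebraic functions of $u$, and we must show that they are integral over $\CC[u]$. Let $u^0$ be a generic point of an irreducible hypersurface $f(u)=0$. Consider a segment $u=u^0+\sigma Z$, $\sigma\to0^+$, with $df_{u^0}(Z)=1$. It suffices to prove that every branch of $t(u)$ is bounded on it.

Expand $C$ at $t(u)$ in the basis $e_i$ as $P_0+P_1(u)+\dots+P_N(u)$, where $P_k$ has degree $k$. The coefficients of $P_k$ are Puiseux series in $f$. We may assume that $C$ is not constant. Let $r$ be the least number such that $f^{kr}P_k$ is bounded near $u^0$ for all $k\ge1$. The limits $p_k$ of $\sigma^{kr}P_k$ along the segment are not all zero. The matrix $\Psi$ with columns $e_i$ satisfies a linear differential equation in $\sigma$ with coefficients linear in $P_1$, and $dt/d\sigma=\Psi Z$. If $r<1$ these coefficients are integrable, so $t$ is bounded.

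Suppose that $r\ge1$. The multiplications $\sum\sigma^{kr}P_k$ lie in $G\cdot C$ and tend to $C'=P_0+\sum p_k$. This limit is non-constant and semisimple at the origin, and it is admissible by Lemma \ref{closed}. Let $u'$ be its canonical coordinates centred at the origin. Its Taylor coefficients at nearby points are
\begin{equation}\label{limit}
P'_k(u')=\lim_{\sigma\to0}\sigma^{kr}P_k(u^0+\sigma Z+\sigma^ru')=p_k\,(1+\ell(u'))^{-k},
\end{equation}
where $\ell=df_{u^0}$ if $r=1$ and $\ell=0$ if $r>1$.

If two points have the same Taylor coefficients, then the affine map identifying their idempotent frames preserves $C'$. So by \eqref{limit} every translation of $u'$ along $\ker\ell$ is affine, and $\sum Y_ie_i$ is a symmetry of $C'$ whenever $\ell(Y)=0$. If $\ell=0$ we can take the $Y_i$ distinct. Then $C'$ has empty caustic, contrary to Lemma \ref{liouville}. Hence $r=1$. In the same way, dilations about $u'=-Z$ are affine, so $E'=\sum(u'_i+Z_i)e_i$ is an Euler field of $C'$.

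Let $o$ be a zero of $E'$. The values at $o$ of the symmetries just found span a hyperplane, and $\nabla E'=1$ on it because $[Y,E']=Y$. Let $w$ be the eigenvalue of $\nabla E'$ on a complementary eigenline. These symmetries are commutators of affine fields, so they are divergence free. By \eqref{volume} they preserve the discriminant $\Delta'$ of $C'$, and $E'\Delta'=2(1-w)\Delta'$. It follows that $\Delta'$ is not identically zero on the eigenline through $o$. If it vanishes there to order $j\ge0$ at $o$, then $jw=2(1-w)$, so $w=2/(j+2)>0$.

Now $\nabla_{E'}e_i=(\nabla E'-1)e_i$ for $C'$. Therefore $\sigma\,d\Psi/d\sigma=\Psi(B+o(1))$ with $B$ conjugate to $\nabla E'-1$. All eigenvalues of $B$ exceed $-1$, so $\Psi=O(\sigma^{-1+\delta})$ for some $\delta>0$. Again $t$ is bounded, and $\Lambda$ is finite.

It follows that some $\tr C_E^j$, $j\ge1$, is non-zero on the $t^\alpha$-axis. If $(t^\alpha)^l$ occurs in its restriction, then $lw_\alpha=j$ and $j\le l\le j(N+1)$.
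\end{proof}

Theorem \ref{euler} follows from Proposition \ref{finite} and Hertling's theorem \cite[Theorem 19.3]{H}.

Given a field \eqref{E} with all $w_\alpha>0$, we say that a tensor has \emph{weight} $d$ if $\Lie_E$ multiplies it by $d$. We say that $C$ has the \emph{leading term} $C^0$ if $C^0$ is semisimple of weight $1$ and all terms of $C-C^0$ have smaller weight. If $C$ is admissible, then Proposition \ref{finite} applies to $C^0$ by Lemma \ref{closed}.

\begin{lemma}\label{lines}
If an admissible multiplication has a leading term, then there is no affine line $x+\CC v$, $v\ne0$, along which $C_v$ is nilpotent.
\end{lemma}

\begin{proof}
Under the contracting flow of $E$ such a line tends to an eigenline of $\nabla E$ through the origin, along which $C^0_E$ is nilpotent. This contradicts the finiteness of $\Lambda$.
\end{proof}

\begin{theorem}\label{leading}
Every admissible multiplication has a leading term, for suitable affine coordinates and positive weights.
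\end{theorem}

\begin{proof}
We use induction on $\dim G\cdot C$. By Proposition \ref{finite} we may assume that $C$ has no Euler field. Then $C$ is not constant, and neither is $\Delta$ by Lemma \ref{liouville}.

Let $\KK=\CC((\epsilon^{\mathbb R}))$ be the field of Hahn series, with $|\epsilon|<1$ and valuation ring $\OO$. It is algebraically closed and spherically complete, so every ultrametric norm on $\KK^n$ has an orthonormal basis. A \emph{polydisc} is a set $\BB=g(\OO^n)$ with $g$ affine and invertible over $\KK$. It defines a norm $\|\cdot\|_\BB$ on $T\otimes\KK$ and has volume $|\det g|$. Call a pair $(\BB,r)$ \emph{regular} if
\begin{equation}\label{regular}
\sup_{t\in\BB}\|C(t)\|_\BB\le r,\qquad \vol(\BB)^2\sup_\BB|\Delta|=r^{2n}.
\end{equation}
This means that $\rho^{-1}g^*C$, where $|\rho|=r$, has coefficients in $\OO$ and semisimple reduction $\bar C\in\overline{G\cdot C}$.

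Fix $t_0\in\KK^n$ with $|\Delta(t_0)|>1$, and consider the regular pairs with $t_0\in\BB$. Such pairs exist: take $\BB=t_0+\rho\sum\OO e_i(t_0)$ with $|\rho|$ small.

\emph{Step 1. For each such pair, $\bar C$ has a leading term.} By induction it suffices to show that $\bar C\notin G\cdot C$. Otherwise $\rho^{-1}g^*C$ is an $\OO$-point of the orbit, which lifts to $G(\OO)$ by Hensel's lemma. Then $\BB=s(\OO^n)$ for a $\KK$-point $s$ of the stabiliser of $C$. The Lie algebra of the stabiliser consists of symmetries. A semisimple affine field has a zero, so no non-zero symmetry is semisimple, and the identity component of the stabiliser is unipotent. Hence $s$ multiplies $\Delta$ by a root of unity, and $|\Delta|\le1$ on $\BB$. This contradicts $t_0\in\BB$.

\emph{Step 2. The polydiscs become arbitrarily large.} Write $(\BB,r)\preceq(\BB',r')$ if
\[
r\le r',\qquad \|\cdot\|_{\BB'}\le(r/r')^{1/(N+1)}\|\cdot\|_\BB .
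\]
No pair is maximal. Indeed, choose $g$ so that $\bar C$ has a leading term in the standard coordinates, with weights $w_\alpha$. The terms of $\rho^{-1}g^*C$ of weight greater than $1$ have coefficients of absolute value less than $1$. So for $\mu>1$ close to $1$ the pair $(g\{|t^\alpha|\le\mu^{w_\alpha}\},\mu r)$ is regular, and its reduction is the leading term of $\bar C$. It is larger than $(\BB,r)$ because $w_\alpha\ge1/(N+1)$.

Take a maximal chain, and suppose that $r$ is bounded on it. Then the volumes are bounded by \eqref{regular}. For $\BB\subset\BB'$ the ratio $\|\cdot\|_\BB/\|\cdot\|_{\BB'}$ lies between $1$ and $\vol(\BB')/\vol(\BB)$. Hence the norms converge to a norm, uniformly in ratio. The conditions \eqref{regular} pass to the limit, so the chain has an upper bound. That bound can be enlarged, which is a contradiction. So $r$ is unbounded on the chain, and there is a regular pair with $t_0\in\BB$, $r>1$ and $\BB\supset\epsilon^{-1}\OO^n$.

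\emph{Step 3. This polydisc is defined by a grading of $T$.} Every character $\chi\colon\mathbb R\to\CC^*$ gives an automorphism $\epsilon^a\mapsto\chi(a)\epsilon^a$ of $\KK$. It takes $(\BB,r)$ to a regular pair $(\BB',r)$ with $0\in\BB'$. Suppose that $\|v\|_{\BB'}<\|v\|_\BB=1$ for some $v$. Then the eigenvalues of $C_v(sv)$, $s\in\OO$, have absolute value less than $r$. So multiplication by the reduction of $v$ is nilpotent for $\bar C$ along a line in that direction, contrary to Step 1 and Lemma \ref{lines}. Thus $\BB'\subset\BB$ for all $\chi$, and $\BB$ is invariant.

Consequently a finite sum $\sum_a\epsilon^av_a$ with $v_a\in T$ has norm $\max_a\|\epsilon^av_a\|_\BB$, since each term is a $\CC$-linear combination of conjugates of the sum. Choose a basis of $T$ adapted to the flag of subspaces $\{v\in T:\|v\|_\BB\le c\}$. Considering leading terms of coefficients, we see that it is orthogonal over $\KK$. In the dual coordinates $\BB=\{|t^\alpha|\le r^{w_\alpha}\}$ with all $w_\alpha>0$. Regularity now says that $C$ has a leading term for these weights.
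\end{proof}

\section{A general form of the leading term}\label{secblocks}

We need four results of Hertling on generically semisimple F-manifolds. A germ is called irreducible if its tangent algebra is local.
\begin{enumerate}[(H1)]
\item Every germ is a product of irreducible germs, and an Euler field splits accordingly \cite[Theorem 4.2]{H}.
\item An irreducible two-dimensional germ has coordinates $\tau,x$ in which the canonical coordinates are $u_\pm=\tau\pm x^{m/2}$, with $m\ge3$ \cite[Theorem 12.1]{H}.
\item If an F-manifold has only finitely many germs up to isomorphism, then any irreducible germ whose tangent algebra is Frobenius is isomorphic to some $(\MM_W,0)$ \cite[Theorem 18.3]{H}.
\item A germ of a Frobenius manifold with Euler field \eqref{E} and all $w_\alpha>0$ is a product of Coxeter orbit spaces \cite[Theorem 19.3]{H}.
\end{enumerate}

From now on $F$ is an indecomposable semisimple solution with multiplication $C$ and leading term $C^0$. We denote the F-manifold $(M,C^0)$ by $M_0$. Its algebra $\mathcal T$ of polynomial vector fields is reduced. It is non-negatively graded, a field of weight $d-1$ having \emph{degree} $d$. The spectrum $L_0=\operatorname{Spec}\mathcal T$ is an $n$-fold cover of $M_0$ whose \emph{sheets} are the forms $du_i$. Two sheets \emph{meet} at a point if they give the same point of $L_0$.

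Since $\Lambda$ is finite, exactly two of the $u_i$ coincide at a generic point of a component of the caustic. We call the corresponding number $m$ in (H2) the \emph{type} of the component. Also, (H3) applies to $M_0$. Indeed, the locus where the $u_i$ take $l$ distinct values is locally an orbit of $l$ local identity fields, and these act by automorphisms.

\begin{lemma}\label{unit}
The degree zero part of $\mathcal T$ is $\CC e$.
\end{lemma}

\begin{proof}
This part is spanned by the $\partial_\alpha$ with $w_\alpha=1$. It is a reduced algebra containing $e$, on which $C=C^0$. If it is larger than $\CC e$, then $C$ has a constant idempotent $\varepsilon=\sum_{i\in I}e_i\ne0,e$. By \eqref{aij}, the equations $\nabla\varepsilon=\nabla(e-\varepsilon)=0$ give $a_{ij}=0$ whenever exactly one of $i,j$ lies in $I$. Then $\varepsilon\circ T$ and $(e-\varepsilon)\circ T$ are constant orthogonal ideals, and $F$ is decomposable.
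\end{proof}

An invertible symmetric matrix is congruent to a permutation matrix by a triangular matrix. So a linear change of coordinates preserving the weight filtration gives $\eta=\sum dt^\alpha dt^{\alpha'}$ for an involution $\alpha\mapsto\alpha'$. Call $w_\alpha+w_{\alpha'}\in(0,2]$ the \emph{level} of $t^\alpha$, and write $T=\bigoplus T_s$ according to levels.

Comparing weights in the identity $C^\gamma_{\alpha\beta}=C^{\beta'}_{\alpha\gamma'}$ shows that each $T_{\le s}$ is an ideal for $C^0$. The operators induced on $T_s\cong T_{\le s}/T_{<s}$ are self-adjoint. Thus each sheet has a level, and $C^0$ descends to a polynomial multiplication on $T/T_{<s}$.

\begin{proposition}\label{blocks}
The module $T_s$ is an orthogonal sum of constant graded submodules $T_a$, called \emph{blocks}, with the following property. There are an irreducible Coxeter group $W_a$ and a homogeneous polynomial map $\pi_a\colon M_0\to\MM_{W_a}$ such that $X$ acts on $T_a$ as $d\pi_a(X)$ acts on the flat vector fields of $\MM_{W_a}$. If $W_a$ has degrees $d_i$ and Coxeter number $h_a$, then the coordinates of $T_a$ have weights
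\begin{equation}\label{weights}
\frac{s-1}{2}+\frac{d_i-1}{h_a}.
\end{equation}
\end{proposition}

\begin{proof}
A field $X$ acts on $T_s$ by $X(\Phi)$, where $\Phi$ is a polynomial matrix with entries of weights $1+w_\alpha-w_\beta\in(0,2)$. The characteristic polynomials of $C^0_E$ on the separate levels define a finite, hence surjective, map to $\CC^n$. So there is a point $x$ where $u_i=0$ exactly for the sheets of level $s$.

Let $N_1,\dots,N_l$ be the irreducible factors of $(M_0,x)$ which carry these sheets. Then $\Phi$ is a function on $\prod N_j$, and $T_s$ is a free module of rank one over the tangent algebra of this product. The Lyashko--Looijenga map of the product is finite and vanishes at $x$. Hence its Euler field generates a contracting $\CC^*$-action, and functions of negative weight on it vanish.

Let $\varepsilon_j$ be the identity of $N_j$ and $\Pi_j=\varepsilon_j(\Phi)$ the corresponding projector. We have $\varepsilon_j(\Pi_j)=0$, because its entries have negative weight. For $X$ commuting with $\varepsilon_j$, differentiate $[X(\Phi),\Pi_j]=0$ along $\varepsilon_j$. This gives $[X(\Pi_j),\Pi_j]=0$, and a projector commuting with its derivatives is constant. Put $T_a=\Pi_jT_s$.

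Choose a homogeneous vector $\zeta\in T_a$ which generates $T_a$ at $x$, and put $\pi_a=\Phi\zeta$. The components of $\pi_a$ are coordinates on $N_j$ of positive weights $1+w_\alpha-w_\zeta$. In these coordinates $X(\Phi)|_{T_a}$ is the matrix of multiplication by $X$, and it is self-adjoint. So $\Phi|_{T_a}$ is the Hessian of a quasi-homogeneous solution with identity $\zeta$, which is some $F_{W_a}$ by (H4). This identity of polynomials holds on all of $M_0$. Finally, $1+w_\alpha-w_\zeta=d_i/h_a$, and the $w_\alpha$ are symmetric about $s/2$. This gives \eqref{weights}.
\end{proof}

\begin{lemma}\label{gap}
Suppose that sheets of two different blocks, of levels $s\ge s'$, meet along a hypersurface. Then it has even type $2k$, $k\ge2$, and $s-s'=2-2/k$.
\end{lemma}

\begin{proof}
The two sheets are not interchanged by monodromy, so the type is even. They correspond to a rank two summand $\mathcal A$ of the tangent bundle, which is a local algebra on the hypersurface. If $s=s'$ the blocks would split $\mathcal A$, so $s>s'$.

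Write the canonical coordinates of levels $s$ and $s'$ as $u$ and $u+x^k$. Then $\mathcal A$ has the basis $\partial_u,\partial_x$, where $\partial_u$ is its identity and $\partial_x\in T_{\le s'}$. On $\mathcal A$ we have $C^0_E=u+\frac xkC^0_{\partial_x}$. With $\mathsf w=\nabla E$, homogeneity gives
\[
X(C^0_E)=C^0_X+[\mathsf w,C^0_X].
\]
Project this identity to $\mathcal A$. Since $\mathsf w-s/2$ is skew on $T_s$, and likewise for $s'$, the projection of $\mathsf w$ is triangular with diagonal $s/2,\ s'/2$. At $x=0$ the operator $C^0_{\partial_x}$ acts by $\partial_u\mapsto\partial_x\mapsto0$. Taking $X=\partial_x$ we get $1/k=1+(s'-s)/2$.
\end{proof}

\begin{corollary}\label{star}
The highest level consists of one block, the \emph{top block}. Every other block meets it along a hypersurface, and no two of these \emph{lower blocks} meet along a hypersurface.
\end{corollary}

\begin{proof}
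The spectrum of the multiplication on $T/T_{<s}$ is Cohen--Macaulay, and it is connected by Lemma \ref{unit}. Hence it is connected in codimension one. By Lemma \ref{gap} the highest level has one block, and every other block meets a block of higher level. So the levels of the lower blocks lie in $(0,1]$, and no two of them differ by $2-2/k\ge1$.
\end{proof}

If there is no lower block, then $M_0=\MM_W$. Otherwise choose a lower block of the highest possible level. Let $M'$ be the quotient of $M_0$ by the sum of the other lower blocks. Let $W,W'$ be the groups of its top and lower block, $h,h'$ their Coxeter numbers, and $k$ the number in Lemma \ref{gap}. The top level is $1+2/h$. By \eqref{weights} the lower block has weights
\begin{equation}\label{platonic}
\delta+\frac{d'_i-2}{h'},\qquad \delta=\frac1h+\frac1k+\frac1{h'}-1>0 .
\end{equation}
The map $\pi\colon M'\to\MM_W\times\MM_{W'}$ is finite. Where sheets of different blocks do not meet, the tangent algebra acts faithfully on the sum of the two blocks, so $\pi$ is unramified. Along the hypersurfaces where they meet it has ramification index $k$.

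For $\Gamma=A_r$, $B_r$ or $I_2(m)$ the space $\MM_\Gamma$ consists of the polynomials $Q(z)=\prod_\ell(z-\ell)$, where $\ell$ runs over an orbit of linear forms of size $r+1$, $2r$ or $m$. Its canonical coordinates are the critical values of $Q$. Let $\widehat{\MM}_\Gamma=\MM_\Gamma\times\CC$ be the F-manifold with the additional canonical coordinate $u_0=Q(z)$. For $B_r$ we have $Q(z)=P(z^2)$, so the canonical coordinates of $\MM_{B_r}$ are $P(0)$ and the critical values of $P$. The substitution $P(p)=Q(p+z)$ shows that $\widehat{\MM}_{A_r}\cong\MM_{B_{r+1}}$.

\begin{proposition}\label{pairs}
One of the following holds.
\begin{enumerate}[\rm(a)]
\item $W=A_r$ or $B_r$ with $r\ge2$, or $I_2(m)$ with $m\ge5$; $W'=A_1$, $k=2$ and $M'\cong\widehat{\MM}_W$.
\item $W=A_1$, $W'=A_r$ with $r\ge2$, $k=2$ and $M'\cong\widehat{\MM}_{A_r}$.
\item $W=W'=A_2$, $k=2$ and $M'\cong\MM_{F_4}$.
\item $W=A_1$, $W'=A_2$ and $k=3$.
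\item $W=W'=A_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume that (e) does not hold. Suppose first that $k=2$ and that one of the groups is $A_1$, with canonical coordinate $u_0$. Let $\Gamma$ be the other group, acting on $V=\CC^r$. The slice $\{u_0=0\}\cong\CC^r$ covers $V/\Gamma$, with branching of index at most two over the discriminant and no branching elsewhere. By purity of the branch locus the slice is $V/\Gamma'$ for a subgroup $\Gamma'$. It is smooth, so $\Gamma'$ is a reflection group. Its degrees can be read from the weights.

If $\Gamma=W$, they are $1,d_1,\dots,d_{r-1}$. So $\Gamma'$ has index $h$ and fixes a non-zero vector. The smallest non-zero orbits for $D_r$ $(r\ge4)$, $E_6$, $E_7$, $E_8$, $F_4$, $H_3$, $H_4$ have sizes $2r$, $27$, $56$, $240$, $24$, $12$, $120$, all greater than $h$. For the other groups the smallest size is $h$, and $V/\Gamma'=\{(Q,z):Q(z)=0\}$. Translating along $e$ gives (a).

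If $\Gamma=W'$, the degrees are $d'_i-1$. A non-trivial real reflection group has $2$ among its degrees. So $\Gamma$ has a degree $3$ and is $A_r$, and $\Gamma'=A_{r-1}$. This gives (b).

By \eqref{platonic}, in the remaining cases $(h,k,h')$ is a permutation of $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$, and $1/\delta=6$, $12$ or $30$.

Let $h'=2$. At a generic point of $\MM_W$ the lower canonical coordinate is a polynomial of degree $1/\delta$ in one variable, all of whose critical points have multiplicity $k-1$. So $k-1\in\{2,3,4\}$ divides $5$, $11$ or $29$, which is false.

Let $h'\ge3$ and $\delta<1/6$. The largest lower weight is $5/12$ or $11/30$ for $h'=3$, it is $7/12$ for $h'=4$, and it is $19/30$ for $h'=5$. No $d'_i/h'$ is an integer multiple of it. So $\pi$ vanishes on the corresponding axis and is not finite.

There remain $(h,k,h')=(2,3,3)$, which is (d), and $(3,2,3)$. In the latter case there are coordinates $\tau,t,x,y$ of weights $1,\frac23,\frac12,\frac16$, and by homogeneity
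\[
\partial_t\circ\partial_t=te+\alpha y\,\partial_x,\qquad
\partial_t\circ\partial_x=c\,\partial_y+\beta y^2\partial_x .
\]
At $y=0$ associativity gives $\partial_t\circ(\partial_t\circ\partial_x)=t\partial_x$, so $c\ne0$. The algebra at the origin is thus $\CC[\partial_t,\partial_x]/(\partial_t^2,\partial_x^2)$, which is Frobenius. The isomorphism of germs given by (H3) matches the Euler fields vanishing at the origin, so it is polynomial. The weights identify the group as $F_4$.
\end{proof}

\section{Deformations along the caustic}\label{secdef}

By a \emph{deformation} of $M_0$ we mean any polynomial F-manifold structure equal to $C^0$ plus terms of smaller weight. The coordinates are no longer required to be flat. Multiplying the term of weight $1-\nu$ by $\epsilon^\nu$ gives a family $C^\epsilon$ of rescalings which tends to $C^0$. It is polynomial in a root of $\epsilon$.

Suppose that two deformations first differ in weight $1-\nu$. Then the sheets of the two families differ by $\epsilon^\nu\xi_i+\cdots$. The $\xi_i$ are closed one-forms of weight $1-\nu$, holomorphic outside the caustic of $M_0$.

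\begin{lemma}\label{local}
Near a point where $M_0$ has a factor with $u_\pm=\tau\pm x^{m/2}$, the form $\xi_++\xi_-$ is holomorphic and
\begin{equation}\label{polar}
\xi_+-\xi_-=\sum_{j=0}^{m-4}c_j\,x^{j+1-m/2}dx+d\big(x^{m/2-1}g\big),
\end{equation}
where the $c_j$ are constants and $g$ is holomorphic.
\end{lemma}

\begin{proof}
The rank two factor of the algebra persists for small $\epsilon$. Its two characters have holomorphic sum. Their difference is $\sqrt q\,\theta$ for a holomorphic function $q$ and one-form $\theta$, with $q=x^{m-2}$ and $\theta=m\,dx$ at $\epsilon=0$. So $\xi_+-\xi_-=x^{1-m/2}q_1\,dx+x^{m/2-1}\theta_1$ with $q_1,\theta_1$ holomorphic. Since this form is closed, the coefficients of $1,x,\dots,x^{m-4}$ in $q_1$ are constant. We integrate the rest in $x$ from $0$.
\end{proof}

This proof does not use homogeneity. In the homogeneous case $c_j=0$ unless $\nu=2-2(j+2)/m$. So for given $\nu$ each component of the caustic has at most one \emph{polar coefficient}, and if it vanishes at one point of the component then it vanishes along all of it. There is none for $m=3$. For $m=4$ it occurs at $\nu=1$, and for $m=5$ at $\nu=\frac45$ and $\nu=\frac65$.

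\begin{lemma}\label{trivial}
Let $M_0$ be $\MM_W$ or $\widehat{\MM}_\Gamma$. If all polar coefficients vanish, then the first difference of the two deformations is $\Lie_XC^0$ for a polynomial field $X$ of weight $-\nu$.
\end{lemma}

\begin{proof}
For $\nu\ne1$ define $X$ by $Xu_i=\xi_i(E)/(1-\nu)$, so that $d(Xu_i)=\xi_i$. By Lemma \ref{local} the field $X$ is holomorphic in codimension one. Being homogeneous, it is polynomial.

For $\nu=1$ the $\xi_i$ define a form of weight zero on the normalisation of $L_0$, holomorphic in codimension one. For $\MM_W$ each component of this normalisation is the product of $\CC$ with the normalisation of a component of the discriminant. So it is a finite image of $\CC\times H$ for a mirror $H$. For $\widehat{\MM}_\Gamma$ there is an extra factor $\CC$, and one more component isomorphic to $M_0$. A holomorphic one-form of weight zero on a positively graded vector space is zero. Hence $\xi_i=0$.
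\end{proof}

\begin{proposition}\label{versal}
Let $M_0$ be as in Lemma \ref{trivial}. Consider a family of deformations which is polynomial in some parameters, and has weight $1$ when they are given positive weights. Suppose that, for every $\nu$, the polar coefficients of any first difference of weight $1-\nu$ are a linear combination of those of the derivatives at zero in the parameters of weight $\nu$. Then every deformation is carried to a member of the family by a polynomial automorphism whose leading part is the identity.
\end{proposition}

\begin{proof}
Suppose that a deformation and a member of the family first differ in weight $1-\nu$. Changing the parameters of weight $\nu$, we make the polar coefficients vanish. The field $X$ of Lemma \ref{trivial} has negative weight, so its flow is polynomial, and it removes the difference in this weight. Polynomial tensors of the type of $C$ have only finitely many weights below $1$, so the process terminates.
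\end{proof}

It remains to recover the metric.

\begin{lemma}\label{metric}
{\rm(i)} Suppose that the multiplications of two indecomposable semisimple solutions are identified by a polynomial automorphism preserving the weight filtrations, and that corresponding sheets have equal levels. Then the solutions are equivalent.

{\rm(ii)} If such an automorphism identifies $C$ with $C^0$, then there is only one level.
\end{lemma}

\begin{proof}
The operators $C^\epsilon_X$ are self-adjoint for the form $\sum_s\epsilon^{-s}\eta|_{T_s}$. Conjugate them by the map equal to $\epsilon^{-s/2}$ on $T_s$. The entries between levels $s\ne s'$ become $O(\epsilon^{|s-s'|/2})$. So the eigenline of a sheet of level $s$ tends to a non-isotropic line in $T_s$. It follows that on such a sheet $\eta(e_i,e_i)$ has exact order $s-2$ at infinity along generic orbits of $E$.

(i) The second metric is $\eta(\phi\circ\cdot,\cdot)$ for a polynomial field $\phi$. Its eigenvalues are the ratios of the squares of the $e_i$, so they have order zero. As $\mathcal T$ is reduced, $\phi$ has no term of positive degree, and $\phi\in\CC e$ by Lemma \ref{unit}. Thus the automorphism is a similarity of flat metrics, and it is affine.

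(ii) The rescalings of $\eta$ by the flow of $E$ are non-degenerate invariant forms for $C^0$. They differ from $\eta$ by units of $\mathcal T$, and these are constant. So $\eta$ is homogeneous and all sheets have the same order.
\end{proof}

For $M_0=\MM_W$ the types are determined by the discriminant strata. Translate a generic point of a component of type $m$ along $e$ until $u_\pm=0$. There the discriminant $\prod u_i=0$ has the form $\tau^2=x^m$, so the point lies on a stratum of type $I_2(m)$. Hence in rank at least three there is exactly one component with $m>3$ for $B_n$, $F_4$ $(m=4)$ and for $H_3$, $H_4$ $(m=5)$. There is none in the simply laced cases. Proposition \ref{versal} and Lemma \ref{metric} give the following statement.

\begin{corollary}\label{ADE}
If there is a single block and its group $W$ is simply laced, then $F$ is equivalent to $F_W$.
\end{corollary}

\section{Classical series}\label{secclass}

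Let $P(p)$ denote the polynomial part of the superpotential \eqref{Sj} or \eqref{S3}. We give $P$ and $\kappa$ weight $1$.

\begin{proposition}\label{series}
Formulae \eqref{residues} define polynomial solutions $S^0_n,\dots,S^3_n$. Their multiplications are polynomial in $\kappa$, and their leading terms are obtained at $\kappa=0$. For $S^1_n$ there is a single block $B_n$. The solutions $S^0_n$ and $S^3_n$ belong to case {\rm(a)} of Proposition \ref{pairs}, with $W=A_{n-1}$ and $W=B_{n-1}$ respectively. The solution $S^2_n$ belongs to case {\rm(b)} with $r=n-1$.
\end{proposition}

\begin{proof}
We check that $\eta$ is constant and non-degenerate in polynomial coordinates in which $e=\partial_{a_0}$ is constant. The critical values of $\lambda$ are then canonical coordinates. The tensor $\nabla C$ is symmetric for an invariant metric on an F-manifold with $\eta(e,\cdot)$ closed \cite[Section 5]{H}, so a prepotential exists.

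For $j\le2$ the multiplication is that of $\CC[p]/(pP'+\kappa)$. It is polynomial and gives $\MM_{B_n}$ at $\kappa=0$. We compute $\eta$ from the residues at $0$ and $\infty$.

For $j=0$ write $P(p)=Q(p+z)$ with $Q\in\MM_{A_{n-1}}$. Then $\eta$ is the sum of the Saito metric of $A_{n-1}$ and a non-zero multiple of $\kappa\,dz^2$ \cite{FS}.

For $j=1$ only $\infty$ contributes, and that residue does not depend on $\kappa$. So $\eta$ is the Saito metric of $B_n$.

For $j=2$ the point $0$ contributes $-da_0^2/\kappa$, and the residue at $\infty$ does not depend on $\kappa$. Put $P=\zeta^n$ and $\log p=\log\zeta+\sum_{i\ge1}\tau_i\zeta^{-i}$. Then $\tau_1,\dots,\tau_{n-1}$ are related to $a_{n-1},\dots,a_1$ by a triangular polynomial substitution. We have $XP\,dp/p=-X(\log p)\,dP$, where the last derivative is taken at fixed $\zeta$. Hence this residue is a non-zero multiple of $\sum_{i=1}^{n-1}d\tau_i\,d\tau_{n-i}$.

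For $S^3_n$ we have
\[
\frac{\varphi}{\lambda'}=\frac{p-z^2}{p(p-z^2)P'+\kappa z^2},\qquad \partial_z\lambda=-\frac{2\kappa z}{p-z^2}.
\]
The residues at $z^2$ and $\infty$ show that $\eta$ is the Saito metric of $B_{n-1}$ minus $4\kappa\,dz^2$. For a field $X$ in the variables $a_i$ they also give
\[
\eta(\partial_z\circ\partial_z,X)=-4\kappa\,(XP)(z^2),\qquad
\eta(\partial_z\circ\partial_z,\partial_z)=-8\kappa zP'(z^2).
\]
The other components are residues at $\infty$. They are polynomial, and divisible by $\kappa$ if one argument is $\partial_z$. So the multiplication is polynomial. At $\kappa=0$ its sheets are those of $\MM_{B_{n-1}}$ together with $d(P(z^2))$.

In all four cases the levels are read off from the formula for $\eta$.
\end{proof}

\begin{theorem}\label{classical}
Suppose that $F$ has the same leading F-manifold and the same levels of sheets as $S^j_n$. Then $F$ is equivalent to $S^j_n$ with $\kappa=1$, or else $j=1$ and $F$ is equivalent to $F_{B_n}$.
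\end{theorem}

\begin{proof}
We verify the hypothesis of Proposition \ref{versal} for the family with parameter $\kappa$. Only $\nu=1$ matters.

For $j\le2$ there is one polar coefficient, along $a_1=0$. Differentiation in $\kappa$ gives $\xi=d\log p$ on the sheets $P'(p)=0$, so its polar coefficient is non-zero.

For $j=3$ the components of type $4$ are $a_1=0$, $P'(z^2)=0$ and $z=0$. Let $\xi_1,\xi_2,\xi_3$ correspond to the canonical coordinates $P(0)$, $P(z^2)$, and $P(p)$ with $P'(p)=0$. Each component of $L_0$ is a graded affine space, so a form of weight zero on it is determined by its poles. By Lemma \ref{local},
\begin{gather*}
\xi_1=\alpha\,d\log a_1+\gamma\,d\log z,\qquad
\xi_2=\beta\,d\log P'(z^2)-\gamma\,d\log z,\\
\xi_3=-\alpha\,d\log p-\beta\,d\log(p-z^2).
\end{gather*}
By \eqref{polar} the form $\xi_+-\xi_--c_0\,dx/x$ restricts to zero on $x=0$. Near $z=0$ we have $x^2\sim a_1z^2$, which gives $\alpha-\beta-\gamma=0$. Near $a_1=p=0$ we have $x^2\sim a_1p$, which gives $\gamma+2\beta=0$. The possible polar coefficients therefore lie on a line. Differentiation in $\kappa$ gives $\xi_3=d\log(1-z^2/p)$, which spans that line.

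So $C$ is isomorphic to a member of the family. If $\kappa\ne0$ we rescale it to $1$. By Lemma \ref{metric}(ii) the value $\kappa=0$ occurs only for $j=1$. The result follows from Lemma \ref{metric}(i).
\end{proof}

\section{Exceptional groups: $F_4$, $H_3$, $H_4$}\label{secexc}

Recall from \cite{KM,K} that a formal solution is equivalent to a genus zero cohomological field theory. This is a collection of classes $\Omega(X_1,\dots,X_l)\in H^*(\overline M_{0,l+1})\otimes T$. Their integrals are the Taylor coefficients of $C$, their restrictions to boundary strata are given by composition, and inserting $e$ is pull-back along a forgetful map. The tensor product of solutions is defined by the cup product of these classes.

\begin{lemma}\label{tensor}
Let $R$ be $R_{y^2+a}$, $R_{y^3+ay+b}$ or $R'$, and let $w=\frac12$, $\frac25$ or $\frac12$ be the weight of $y$. Then $A_2\otimes R$ is a polynomial solution which has a leading term with weights $1,\frac23,w,w-\frac13$. On the hyperplane where the last coordinate vanishes, its algebras are the tensor products of those of $A_2$ and $R$.
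\end{lemma}

\begin{proof}
Put $q_\alpha=1-w_\alpha$. The homology of $\overline M_{0,l+1}$ is spanned by strata. So $C$ has no term of weight greater than $1$ if and only if the $\partial_\gamma$-component of each $\Omega(\partial_{\alpha_1},\dots,\partial_{\alpha_l})$ has complex degree at most $\sum q_{\alpha_i}-q_\gamma$. This condition passes to the tensor product, where the numbers $q_\alpha$ add. The resulting weights are the stated ones. They are positive, so the product is polynomial.

The Taylor coefficients along the hyperplane involve $i$ insertions of the form $X\otimes e$ and $j$ of the form $e\otimes Y$. The forgetful map $\overline M_{0,3+i+j}\to\overline M_{0,3+i}\times\overline M_{0,3+j}$ is birational, so the integrals factorise. This proves the last statement, which also shows that the part of weight $1$ is semisimple.
\end{proof}

The first two products have a single level, so by their weights the leading terms are $\MM_{F_4}$ and $\MM_{H_4}$. The same degree count shows that these families are homogeneous when $a$ has weight $1$ in the first, and $a,b$ have weights $\frac45,\frac65$ in the second. The product $A_2\otimes R'$ has levels $\frac53$ and $\frac23$, and belongs to case (c) of Proposition \ref{pairs}.

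\begin{theorem}\label{exceptional}
If $F$ has a single block $F_4$, $H_4$ or $H_3$, then it is equivalent to $A_2\otimes R_{y^2+a}$ with $a\in\{0,1\}$, to $A_2\otimes R_{y^3+ay+b}$, or to $H_3(a,b)$, respectively. If $M_0=M'$ is as in case {\rm(c)}, then $F$ is equivalent to $A_2\otimes R'$.
\end{theorem}

\begin{proof}
In each family there is one parameter for each value of $\nu$ at which a polar coefficient exists. To apply Proposition \ref{versal} we show that the derivative in each parameter has non-zero polar coefficient.

For $A_2\otimes R_q$ restrict to the hyperplane of Lemma \ref{tensor}. Two sheets which meet at $y=0$ differ there by $2\sqrt{q(y)}\,dy$, and $x$ is proportional to $y$. The derivative of this form in $a$ or $b$ is a non-zero term of the sum in \eqref{polar}.

For $H_3(a,b)$ the weights of $\tau,x,y,a,b$ are $1,\frac35,\frac15,\frac45,\frac65$. Suppose that the derivative in $a$ or $b$ has zero polar coefficient. By Lemma \ref{trivial} it equals $\Lie_XC^0$, with $X\ne0$ of weight $-\frac45$ or $-\frac65$. Since $\eta$ is invariant for the whole family, $\Lie_X\eta$ is an invariant form for $C^0$. It corresponds to an element of $\mathcal T$ of negative degree, so it vanishes. But homogeneous Killing fields of $\eta$ have weights $-1,-\frac35,-\frac15,0,\pm\frac25$. This is a contradiction.

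The first assertion now follows from Proposition \ref{versal} and Lemma \ref{metric}(i).

In case (c) the two blocks are the two components of the spectrum of $\MM_{F_4}$, which are exchanged by the diagram automorphism. So we can identify the leading terms of $F$ and of $A_2\otimes R'$ with $\MM_{F_4}$ in such a way that the top blocks correspond. By Proposition \ref{versal} and Lemma \ref{metric}(ii), both multiplications are isomorphic, after rescaling, to that of $A_2\otimes R_{y^2+1}$. We conclude by Lemma \ref{metric}(i).
\end{proof}

\section{The remaining cases}\label{secrem}

\begin{proposition}\label{onelower}
There is at most one lower block.
\end{proposition}

\begin{proof}
Suppose that there is a lower block $c$ other than that of $M'$. We first find a point where three sheets meet.

By Corollary \ref{star}, a sheet of $c$ meets a top sheet along a hypersurface. Let $L'$ be the component of the spectrum of $M'$ containing this top sheet, with canonical coordinate $u_1$. The characteristic polynomials of $C^0_E$ on the blocks not in $M'$ give a finite map
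\[
L'\times_{M'}M_0\longrightarrow L'\times\CC^{\,n-\dim M'} .
\]
It takes our hypersurface onto the irreducible hypersurface where $u_1$ is a root of the polynomial of $c$. In each case of Proposition \ref{pairs}, every top component $L'$ meets the lower block of $M'$ in codimension one. Hence there is a point of $M_0$ where the sheet $u_1$ meets sheets $u_2,u_3$ of two different lower blocks, and no other canonical coordinates coincide.

The functions $u_1,u_2,u_3$ are holomorphic on the corresponding three-dimensional factor. By Corollary \ref{star} the finite map $(u_1,u_2-u_1,u_3-u_1)$ is branched only over the last two coordinate planes. Its source is smooth, so in suitable coordinates $u_2=u_1+x^k$ and $u_3=u_1+y^l$, with $k,l\ge2$.

We claim that near this point, and modulo any power of $\epsilon$, the family $C^\epsilon$ is isomorphic to the product of one-dimensional factors with
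\begin{equation}\label{model}
u_2=u_1+f(x),\qquad u_3=u_1+g(y),
\end{equation}
where $f$ and $g$ are polynomials depending on $\epsilon$ which deform $x^k$ and $y^l$. Argue by induction on the order in $\epsilon$, and let $\xi_i$ describe the first difference. By Lemma \ref{local} the sum in \eqref{polar} for $\xi_2-\xi_1$ is a combination of $x^{p-1}dx$ with $|p|\le k-2$. We remove the terms with $p>0$ by changing $f$, and call the rest $2\alpha$. Define $2\beta$ from $\xi_3-\xi_1$ in the same way. Then
\[
\xi_2-\alpha,\qquad \xi_3-\beta,\qquad \xi_1+\alpha+\beta
\]
are holomorphic. By \eqref{polar} the form $\xi_3-\xi_1-2\beta$ restricts to zero on $y=0$, $x\ne0$. Its polar part is $\alpha$, so $\alpha=0$, and similarly $\beta=0$. Thus $\xi_i=dh_i$, where $x^{k-1}$ divides $h_2-h_1$ and $y^{l-1}$ divides $h_3-h_1$. The field $X$ with $Xu_i=h_i$ is holomorphic and removes the difference. This proves the claim.

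A rescaling of $\eta$ is a holomorphic invariant form for $C^\epsilon$ whose determinant is a non-zero multiple of some power $\epsilon^d$. Work modulo a higher power of $\epsilon$, and substitute for $x,y$ Puiseux series solving $f'(x)=g'(y)=0$. By \eqref{model} the products of $\partial_x,\partial_y$ with all coordinate fields except $\partial_{u_1}$ then vanish. So $\partial_x$ and $\partial_y$ pair non-trivially only with $\partial_{u_1}$, and the determinant vanishes modulo the higher power. This is a contradiction.
\end{proof}

Thus $M_0=M'$ whenever there is a lower block.

\begin{proposition}\label{nod}
Case {\rm(d)} of Proposition \ref{pairs} does not occur.
\end{proposition}

\begin{proof}
We would have $F=\frac16\tau^3+\tau xy+f(x,y)$, where $x,y$ have weights $\frac12,\frac16$ and all terms of $f$ have weight at most $\frac53$. The associativity equation is
\[
f_{xxx}f_{yyy}-f_{xxy}f_{xyy}=1 .
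\]
By weights $f_{xxx}=\alpha y+\beta$. Here $\alpha\ne0$, for otherwise $C^0_{\partial_x}$ is nilpotent along the $x$-axis. On the line $\alpha y+\beta=0$ the polynomial $f_{xxy}$ has degree one in $x$, and the equation says that it is invertible. This is impossible.
\end{proof}

\begin{proposition}\label{nodihedral}
The F-manifold $\widehat{\MM}_{I_2(m)}$ with $m\ge5$ does not occur.
\end{proposition}

\begin{proof}
We show that all polar coefficients vanish. The statement then follows from Proposition \ref{versal}, applied with no parameters, and Lemma \ref{metric}(ii).

Use coordinates $\tau$, $y=v^2$ and $z$, where $v$ and $z$ have weight $1/m$. Then $u_\pm=\tau\pm2v^m$ and $u_0=Q(z)=\tau+2v^m\mathsf T_m(z/2v)$, where $\mathsf T_m$ is the Chebyshev polynomial. The caustic consists of $y=0$, of type $m$, and the hypersurfaces
\[
z=z_l=2v\cos(\pi l/m),\qquad 1\le l\le m-1,
\]
of type $4$. Along $z=z_l$ the sheet $u_0$ meets the sheet with sign $(-1)^l$.

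Let $\nu\ne1$, and suppose that $c_j\ne0$ along $y=0$. The functions $h_i=\xi_i(E)/(1-\nu)$ have weight $p/m$, where $p=2j+4-m\le m-4$. By \eqref{polar} we have $h_+-h_-=cv^p+v^{m-2}g$ with $c\ne0$. The function $g$ is holomorphic and has negative weight, so $g=0$. Also $h_0=h_\pm$ along $z=z_l$. Therefore at $v=1$ the polynomial $(2h_0-h_+-h_-)/c$ takes the values $(-1)^l$ at the $m-1$ real points $z_l$. Its degree in $z$ is at most $m-4$, which is a contradiction.

Let $\nu=1$. Forms of weight zero are determined by their poles, so
\[
\xi_0=\sum_lb_l\,d\log(z-z_l),\qquad
\xi_\pm=-\sum_{(-1)^l=\pm1}b_l\,d\log(z-z_l)\pm c\,d\log v .
\]
By \eqref{polar} along $y=0$, the function $\sum(-1)^lb_l/(z-z_l)$ is divisible by $v^{m-2}$. Hence it is a constant multiple of $v^{m-2}/Q'(z)$, and taking residues gives $b_l=b\sin^2(\pi l/m)$. Evaluating \eqref{polar} on $E$ along $z=z_l$ gives $b_l=\xi_0(E)-\xi_\pm(E)$. This constant depends only on the parity of $l$. So $b_1=b_3$, which for $m\ge5$ forces $b=0$. The same relation then gives $c=0$.
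\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The listed functions are polynomial solutions by Example \ref{exH3}, Proposition \ref{series} and Lemma \ref{tensor}. Each has a leading term, so it is semisimple. Each has only one coordinate of weight $1$. A constant idempotent has degree zero, so there is none other than $0$ and $e$, and the solutions are indecomposable.

Conversely, an indecomposable semisimple solution $F$ with $n\ge3$ has a leading term by Theorem \ref{leading}. If there is a single block, then $F$ is in the list by Corollary \ref{ADE} and Theorems \ref{classical} and \ref{exceptional}. Otherwise $M_0=M'$ by Proposition \ref{onelower}, and Proposition \ref{pairs} applies. Case (e) has $n=2$. Case (d) and the groups $I_2(m)$, $m\ge5$, in case (a) are excluded by Propositions \ref{nod} and \ref{nodihedral}. The rest of case (a), and case (b), are covered by Theorem \ref{classical}. Case (c) is covered by Theorem \ref{exceptional}.
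\end{proof}

\section{Concluding remarks}

The deformations with a single block have a uniform description. If $W$ has rank at least three and $m$ is the largest label of its Coxeter graph, then they form a family with $m-3$ parameters. These are the parameters of the versal deformation of the singularity $\mu^2=x^{m-2}$, which the spectrum has over the discriminant stratum of type $I_2(m)$. We constructed the families case by case, and a construction from the reflection representation would be of interest.

Admissibility cannot be omitted in Section \ref{secdeg}. For any polynomial $g$, the canonical coordinates $u_1=\tau+g(y)$, $u_2=u_1+y$ define a polynomial multiplication with empty caustic, which is not constant if $\deg g\ge2$. So a classification of polynomial Saito structures without a metric, such as those of complex reflection groups, needs further ideas.

\end{document}
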